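\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mS}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathscr A}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sP}{\mathscr P}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of $L^p$-maximal hypoelliptic regularity]
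{A short proof of $L^p$-maximal hypoelliptic regularity for nonlocal kinetic Fokker-Planck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,2)$ and $p\in(1,\infty)$. Chen and Zhang proved that the solution of
$$
\partial_s u+U_sv\cdot\nabla_xu+\sL^{\nu_s}_{\sigma_s,v}u-\lambda u+f=0\quad\text{on }\mR^{1+2d}
$$
satisfies, uniformly in $\lambda>0$,
$$
\|\Delta_x^{\alpha/(2(1+\alpha))}u\|_p+\|\Delta_v^{\alpha/2}u\|_p\le C\|f\|_p .
$$
Here $\sL^{\nu_s}_{\sigma_s,v}$ is a stable-like operator in $v$ with a possibly singular L\'evy measure, and all coefficients are merely measurable in time. We give a short proof of this theorem in its full generality. A random change of variables reduces the imaginary powers of the solution operator to a Fourier multiplier in time alone. Its high powers are estimated in $L^2$ by Schur's test. One application of Stein's interpolation theorem then covers every $p$ and either derivative. No heat kernel estimate is needed.
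\end{abstract}

\maketitle

\section{Introduction}

For the heat equation $\partial_tu=\Delta u+f$ on $\mR^{1+d}$, the inequality
$$
\|\Delta u\|_p\le C\|f\|_p,\qquad p\in(1,\infty),
$$
is proved by applying Mihlin's theorem to the symbol of $f\mapsto\Delta u$. The kinetic equation
\begin{equation}\label{Kin}
\partial_tu+v\cdot\nabla_xu=\Delta_v^{\alpha/2}u+f,\qquad (t,x,v)\in\mR^{1+2d},\quad\alpha\in(0,2],
\end{equation}
where $\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$, has a solution operator which is not a Fourier multiplier. Nevertheless, it obeys the analogous inequality
\begin{equation}\label{Est}
\|\Delta_x^{\alpha/(2(1+\alpha))}u\|_p+\|\Delta_v^{\alpha/2}u\|_p\le C\|f\|_p .
\end{equation}
For $\alpha=2$ the subject goes back to Kolmogorov \cite{Ko} and H\"ormander \cite{Ho}. Local $L^p$-estimates are due to Rothschild and Stein \cite{RS}, and global ones to Bouchut \cite{Bo} and to Bramanti, Cupini, Lanconelli and Priola \cite{BCLP}. Later proofs for $\alpha=2$ include a kernel-free one by Dong and Yastrzhembskiy \cite{DY} and one through pointwise kernel bounds by Hirao \cite{Hi}.

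\medskip

For $\alpha\in(0,2)$, equation \eqref{Kin} is a model for the linearized Boltzmann equation without cutoff. Alexandre \cite{Al} obtained \eqref{Est} for $p=2$. Chen and Zhang \cite[Theorem 3.3]{CZ} proved it for all $p\in(1,\infty)$, and for the more general equation
\begin{equation}\label{Gen}
\partial_su+(\sK_s-\lambda)u+f=0,\qquad \sK_s=\sL^{\nu_s}_{\sigma_s,v}+U_sv\cdot\nabla_x,
\end{equation}
described in Section 2. They derive $L^\infty$-$BMO$ bounds from estimates on the derivatives of the transition density, apply a Fefferman-Stein theorem for kinetic balls, and treat $p<2$ by a second argument for the adjoint. Huang, Menozzi and Priola \cite{HMP} studied a class of time-independent nonlocal Kolmogorov operators by verifying H\"ormander's integral condition on a space of homogeneous type. Auscher and Niebel \cite{AN} recently took this route for \eqref{Kin} in a whole scale of Sobolev spaces, with kernel bounds obtained from a Littlewood-Paley decomposition. In each of these nonlocal works, the passage from $p=2$ to $p\neq2$ rests on kernel estimates.

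\medskip

Our purpose is to prove the theorem of Chen and Zhang without such estimates. Let $\Lambda$ be either $-\Delta_v^{\alpha/2}$ or $-\Delta_x^{\alpha/(2(1+\alpha))}$, and consider, formally,
$$
\Lambda^zR_z,\qquad R_z=(\lambda-\partial_s-\sK_s)^{-z},\qquad 0\le\Re z\le N.
$$
The theorem concerns $z=1$. It follows from two observations.
\begin{itemize}
\item There is a random measure-preserving change of variables $J$ such that $R_z=\mE[J^{-1}(\lambda-\partial_s)^{-z}J]$. So for $\Re z=0$, Mihlin's theorem bounds $\Lambda^zR_z$ on every $L^q$, $1<q<\infty$.
\item For $\Re z=N$, Schur's test bounds $\Lambda^zR_z$ on $L^2$, however large the integer $N$ is.
\end{itemize}
Interpolation gives \eqref{Est} for $\frac1{2N}<\frac1p<1-\frac1{2N}$, and $N$ is arbitrary. Transition densities, kinetic balls, $BMO$, commutator estimates and Bouchut's transfer of regularity do not enter, and there is no distinction between $p<2$ and $p>2$.

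\medskip

Each ingredient has a history. Interpolating a product of complex powers against imaginary powers is a classical use of Stein's theorem \cite{St}. For example, Auscher and Ben Ali \cite{AB} pass in this way from maximal inequalities for Schr\"odinger operators ($z=1$) to Riesz transforms ($z=1/2$). The first observation is an explicit case of the dilation and transference method of Coifman and Weiss \cite{CW}. Random shifts were used to transfer parabolic estimates by Krylov and Priola \cite{KP}, and for Kolmogorov operators by Marino, Menozzi and Priola \cite{MMP}. The second observation extends the computation in \cite[Subsection 4.3]{CZ}, which treats $z=1$ and the $v$-derivative. What appears to be new is the combination: the $L^2$-estimate is pushed beyond $z=1$, and this replaces the singular integral theory for \eqref{Gen}.

\medskip

Section 2 sets up the equation and the random change of variables, and states the two textbook theorems that we use. Section 3 contains the main result, Theorem \ref{Main}, and its proof. The Appendix checks that the function being estimated is the unique weak solution; the estimate itself does not depend on this.

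\medskip

We write $c$ and $C$ for positive constants that may vary from line to line, $p'$ for the exponent conjugate to $p$, and $\sigma^*$ for the transpose of a matrix $\sigma$. Functions are complex-valued, $\la f,g\ra:=\int fg$, and simple functions are understood to be integrable. The Fourier transform is $\hat g(\zeta):=\int\e^{-\ii\zeta\cdot y}g(y)\dif y$. For functions of $(t,x,v)$ it is taken in $y=(x,v)$, with dual variable $(\xi,\eta)$.

\section{Preliminaries}

A symmetric L\'evy measure is an even measure $\nu$ on $\mR^d\setminus\{0\}$ with $\int(1\wedge|w|^2)\nu(\mathrm dw)<\infty$. Together with a $d\times d$-matrix $\sigma$, it defines the operator
$$
\sL^\nu_{\sigma,v}g(x,v):=\int_{\mR^d}\big[g(x,v+\sigma w)+g(x,v-\sigma w)-2g(x,v)\big]\nu(\mathrm dw).
$$
We fix $\alpha\in(0,2)$.

\begin{definition}
We call $\nu^{(\alpha)}$ a non-degenerate symmetric $\alpha$-stable measure if
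$$
\nu^{(\alpha)}(A)=\int_0^\infty\!\!\int_{\mS^{d-1}}1_A(r\theta)\,\Sigma(\mathrm d\theta)\frac{\mathrm dr}{r^{1+\alpha}},
$$
where $\Sigma$ is finite and symmetric, and $\int|\theta_0\cdot\theta|^\alpha\Sigma(\mathrm d\theta)>0$ for all $\theta_0\in\mS^{d-1}$.
\end{definition}

\subsection{The random flow of the nonlocal kinetic Fokker-Planck operator}

Our assumptions are those of \cite{CZ}. The maps $s\mapsto\sigma_s,U_s$ are measurable on $\mR$, take values in the invertible $d\times d$-matrices, and satisfy
\begin{equation}\label{H1}
\kappa_0:=\|\sigma\|_\infty+\|\sigma^{-1}\|_\infty+\|U\|_\infty+\sup_{s<t}\big((t-s)\|\Pi_{s,t}^{-1}\|\big)<\infty,
\end{equation}
where $\Pi_{s,t}:=\int_s^tU_r\dif r$ for $s,t\in\mR$. Note that $\kappa_0\ge1$. The symmetric L\'evy measures $\nu_s$ depend measurably on $s$, and
\begin{equation}\label{H2}
\nu_1^{(\alpha)}\le\nu_s\le\nu_2^{(\alpha)}
\end{equation}
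for two non-degenerate symmetric $\alpha$-stable measures. We set
$$
\sK_s:=\sL^{\nu_s}_{\sigma_s,v}+U_sv\cdot\nabla_x,\qquad
\psi_s(\eta):=2\int_{\mR^d}\big(1-\cos(\eta\cdot\sigma_sw)\big)\nu_s(\mathrm dw).
$$
By \eqref{H2}, $\psi_s(\eta)\ge c_\alpha\int|\sigma_s^*\eta\cdot\theta|^\alpha\Sigma_1(\mathrm d\theta)$, where $\Sigma_1$ is the spherical part of $\nu_1^{(\alpha)}$. By compactness of the sphere and \eqref{H1}, there is thus $\kappa_1=\kappa_1(\kappa_0,\alpha,\nu_1^{(\alpha)})>0$ with
\begin{equation}\label{Low}
\psi_s(\eta)\ge\kappa_1|\eta|^\alpha .
\end{equation}

Let $(L_t)_{t\in\mR}$ be the symmetric c\`adl\`ag pure jump process with independent increments, $L_0=0$, and jump intensity $2\nu_t(\mathrm dw)\dif t$.\footnote{The factor $2$ matches the second difference in $\sL^\nu_{\sigma,v}$. In \cite{CZ} the intensity is written without it. Both conventions are covered, since the form of \eqref{H2} is unchanged when $\nu$ is replaced by $\nu/2$.}
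For locally bounded measurable $\ell:\mR\to\mR^d$, the L\'evy-Khintchine formula reads
\begin{equation}\label{LK}
\mE\exp\Big(\ii\int_s^t\ell_r\cdot\sigma_r\dif L_r\Big)=\exp\Big(-\int_s^t\psi_r(\ell_r)\dif r\Big).
\end{equation}
The Markov operators of $\sK_s$ are defined for $s\le t$ by
\begin{equation}\label{Tst}
\cT_{s,t}g(x,v):=\mE\, g\Big(x+\Pi_{s,t}v+\int_s^t\Pi_{r,t}\sigma_r\dif L_r,\ v+\int_s^t\sigma_r\dif L_r\Big).
\end{equation}
To separate the roles of $s$ and $t$, put
$$
S_t(x,v):=(x+\Pi_{0,t}v,v),\qquad B_tw:=(-\Pi_{0,t}\sigma_tw,\sigma_tw),\qquad Z_t:=\int_0^tB_r\dif L_r,
$$
with $\int_0^t:=-\int_t^0$ for $t<0$ and $Z$ chosen c\`adl\`ag, and define
$$
\Phi_t(y):=S_t(y+Z_t),\qquad y\in\mR^{2d}.
$$
Each $\Phi_t$ is a random affine bijection which preserves Lebesgue measure. For a frequency $(\xi,\eta)$ we write
$$
\eta_t:=\eta-\Pi_{0,t}^*\xi .
$$

\begin{lemma}
For $s\le t$,
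\begin{equation}\label{Flow}
\cT_{s,t}g=\mE\big[g\circ\Phi_t\circ\Phi_s^{-1}\big].
\end{equation}
In particular $\cT_{s,t}$ is a contraction on every $L^p(\mR^{2d})$. For $g\in L^2(\mR^{2d})$,
\begin{equation}\label{Fou}
\widehat{\cT_{s,t}g}(\xi,\eta_s)=\exp\Big(-\int_s^t\psi_r(\eta_r)\dif r\Big)\,\hat g(\xi,\eta_t).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi_t(\Phi_s^{-1}(y))=S_tS_s^{-1}y+S_t(Z_t-Z_s)$. Since $S_tS_s^{-1}(x,v)=(x+\Pi_{s,t}v,v)$ and $S_tB_rw=(\Pi_{r,t}\sigma_rw,\sigma_rw)$, this is the random point in \eqref{Tst}. Hence \eqref{Flow} holds, and it can be rewritten as
\begin{equation}\label{Pst}
(\cT_{s,t}g)\circ S_s=P_{s,t}(g\circ S_t),\qquad P_{s,t}g:=\mE\,g(\cdot+Z_t-Z_s).
\end{equation}
Now $\widehat{g\circ S_t}(\xi,\eta)=\hat g(\xi,\eta_t)$. Moreover $(\xi,\eta)\cdot B_rw=\eta_r\cdot\sigma_rw$, so by \eqref{LK} the symbol of $P_{s,t}$ is $\exp(-\int_s^t\psi_r(\eta_r)\dif r)$. This proves \eqref{Fou}.
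\end{proof}

\subsection{Mihlin's and Stein's theorems}

The first result is \cite[Theorem 6.2.7]{Gr}. The second is a special case of the theorem of \cite{St}; see also \cite[Theorem 1.3.7]{Gr}.

\begin{theorem}[Mihlin]\label{Mih}
Let $m$ be smooth on $\mR^n\setminus\{0\}$, with $|\partial^\beta m(\zeta)|\le A|\zeta|^{-|\beta|}$ for all $|\beta|\le\lfloor n/2\rfloor+1$. For $q\in(1,\infty)$, the Fourier multiplier with symbol $m$ has norm at most $C(n,q)A$ on $L^q(\mR^n)$.
\end{theorem}

\begin{theorem}[Stein]\label{Ste}
Let $N>1$ and $p,q\in(1,\infty)$ satisfy
\begin{equation}\label{Exp}
\frac1p=\Big(1-\frac1N\Big)\frac1q+\frac1{2N}.
\end{equation}
Let $T_z$, $0\le\Re z\le N$, be bounded linear operators on $L^2(\mR^n)$. Suppose that for all simple $f,g$, the function $z\mapsto\la T_zf,g\ra$ is bounded and continuous on this strip and holomorphic inside, and that
$$
\|T_{\ii\gamma}f\|_q\le A\|f\|_q,\qquad\|T_{N+\ii\gamma}f\|_2\le A\|f\|_2,\qquad\gamma\in\mR .
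$$
Then $\|T_1f\|_p\le A\|f\|_p$ for all simple $f$.
\end{theorem}

\section{$L^p$-maximal regularity by analytic interpolation}

Let $\lambda>0$, $p\in(1,\infty)$ and $f\in L^p(\mR^{1+2d})$. Solutions of \eqref{Gen} are understood as follows, with $\sK_t^*:=\sL^{\nu_t}_{\sigma_t,v}-U_tv\cdot\nabla_x$.

\begin{definition}
A weak solution of \eqref{Gen} is a function $u\in C(\mR;L^p(\mR^{2d}))$ such that, whenever $s\le T$ and $\phi\in C_c^\infty(\mR^{2d})$,
\begin{equation}\label{Weak}
\la u(s)-u(T),\phi\ra=\int_s^T\Big(\la u(t),(\sK_t^*-\lambda)\phi\ra+\la f(t),\phi\ra\Big)\dif t .
\end{equation}
\end{definition}

Define
\begin{equation}\label{Sol}
u^\lambda(s):=\int_s^\infty\e^{\lambda(s-t)}\cT_{s,t}f(t)\dif t .
\end{equation}
Since $\cT_{s,t}$ is a contraction, Young's inequality gives
\begin{equation}\label{Triv}
\|u^\lambda\|_p\le\lambda^{-1}\|f\|_p .
\end{equation}
The next fact is \cite[Proposition 3.2]{CZ}. For completeness we prove it in the Appendix.

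\begin{proposition}\label{Uni}
The function $u^\lambda$ is the unique weak solution of \eqref{Gen} that tends to zero weakly in $L^p(\mR^{2d})$ along some sequence of times $T_n\to\infty$.
\end{proposition}

Here is the theorem of Chen and Zhang.

\begin{theorem}\label{Main}
Assume \eqref{H1} and \eqref{H2}, and let $p\in(1,\infty)$. There is a constant $C=C(d,p,\alpha,\kappa_0,\nu_1^{(\alpha)})$ such that for every $\lambda>0$ and $f\in L^p(\mR^{1+2d})$,
\begin{equation}\label{Max}
\big\|\Delta_x^{\frac{\alpha}{2(1+\alpha)}}u^\lambda\big\|_p+\big\|\Delta_v^{\frac\alpha2}u^\lambda\big\|_p\le C\|f\|_p .
\end{equation}
\end{theorem}

From now on $a(\xi,\eta)$ is either $|\xi|^{\alpha/(1+\alpha)}$ or $|\eta|^\alpha$, and $\Lambda$ is the Fourier multiplier with symbol $a$. For $u\in L^p(\mR^{1+2d})$, $\Lambda u$ is the distribution $\phi\mapsto\la u,\Lambda\phi\ra$. This makes sense because $\Lambda\phi\in L^1\cap L^\infty$ for $\phi\in C_c^\infty(\mR^{1+2d})$, by the second difference formula for the fractional Laplacian. We must show that $\Lambda u^\lambda\in L^p$ and $\|\Lambda u^\lambda\|_p\le C\|f\|_p$.

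\subsection{An analytic family of operators}

Fix an integer $N\ge2$ and $\eps>0$. For $0\le\Re z\le N$ we define two Fourier multipliers on $L^2(\mR^{1+2d})$:
\begin{align*}
I_z&\quad\text{acts in $t$, with symbol }(\lambda-\ii\tau)^{-z}\text{ (principal branch)},\\
\Lambda_{z,\eps}&\quad\text{acts in $(x,v)$, with symbol }a(\xi,\eta)^z\,\e^{-\eps(|\xi|^2+|\eta|^2)}.
\end{align*}
At almost every frequency both symbols are entire in $z$. On the strip they are bounded by $\lambda^{-\Re z}\e^{\pi|\Im z|/2}$ and by a constant $C_{N,\eps}$, respectively. For $\Re z>0$, Euler's integral $\int_0^\infty h^{z-1}\e^{-(\lambda-\ii\tau)h}\dif h=\Gamma(z)(\lambda-\ii\tau)^{-z}$ shows that
\begin{equation}\label{Iz}
I_zf(s)=\frac1{\Gamma(z)}\int_s^\infty(t-s)^{z-1}\e^{\lambda(s-t)}f(t)\dif t .
\end{equation}
Next, set
$$
Jf(t,y):=f(t,\Phi_t(y)).
$$
For each sample path, $J$ is an invertible isometry of every $L^q(\mR^{1+2d})$. For Borel $f$, the function $Jf$ is jointly measurable in $(t,y)$ and the sample point. We may therefore define a bounded operator $R_z=\mE[J^{-1}I_zJ]$ on $L^2$ by
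$$
\la R_zf,g\ra:=\mE\la I_zJf,Jg\ra,\qquad f,g\in L^2(\mR^{1+2d}).
$$
By \eqref{Iz}, \eqref{Flow} and Fubini's theorem,
\begin{equation}\label{Rz}
R_zf(s)=\frac1{\Gamma(z)}\int_s^\infty(t-s)^{z-1}\e^{\lambda(s-t)}\cT_{s,t}f(t)\dif t,\qquad\Re z>0 .
\end{equation}
In particular, $R_1f=u^\lambda$.

The family to be interpolated is $\sP_z:=\Lambda_{z,\eps}R_z$. As the symbol of $\Lambda_{z,\eps}$ is even,
\begin{equation}\label{Pz}
\la\sP_zf,g\ra=\mE\la I_zJf,J\Lambda_{z,\eps}g\ra .
\end{equation}
By the bounds on the symbols, dominated convergence and Morera's theorem, $z\mapsto I_zJf$ and $z\mapsto J\Lambda_{z,\eps}g$ are continuous $L^2$-valued functions on the strip, holomorphic inside. Their bounds do not depend on the sample path. Hence \eqref{Pz} is also continuous on the strip and holomorphic inside, and
\begin{equation}\label{Adm}
|\la\sP_zf,g\ra|\le C_{N,\eps,\lambda}\,\e^{\pi|\Im z|/2}\|f\|_2\|g\|_2 .
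\end{equation}
This last bound is used only qualitatively. All constants in the rest of this section are independent of $\eps$ and $\lambda$.

\subsection{Estimate on the line $\Re z=0$}

\begin{lemma}\label{Left}
For $q\in(1,\infty)$ there is $C=C(d,q,\alpha)$ such that for all $\gamma\in\mR$ and simple $f$,
$$
\|\sP_{\ii\gamma}f\|_q\le C(1+|\gamma|)^{d+1}\e^{\pi|\gamma|/2}\|f\|_q .
$$
\end{lemma}

\begin{proof}
The symbol $m(\tau)=(\lambda-\ii\tau)^{-\ii\gamma}$ satisfies $|m(\tau)|+|\tau m'(\tau)|\le(1+|\gamma|)\e^{\pi|\gamma|/2}$. The symbol $a^{\ii\gamma}$, as a function of $\xi$ alone or of $\eta$ alone, satisfies the condition of Theorem \ref{Mih} on $\mR^d$ with $A=C(1+|\gamma|)^d$. The Gaussian factor acts as convolution with a probability density. Applying Theorem \ref{Mih} with the remaining variables frozen, we get
$$
\|I_{\ii\gamma}\|_{L^q\to L^q}\le C(1+|\gamma|)\e^{\pi|\gamma|/2},\qquad
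\|\Lambda_{\ii\gamma,\eps}\|_{L^{q'}\to L^{q'}}\le C(1+|\gamma|)^d .
$$
Since $J$ is an isometry of $L^q$ and of $L^{q'}$, H\"older's inequality in \eqref{Pz} gives the claim.
\end{proof}

\subsection{Estimate on the line $\Re z=N$}

Fix $(\xi,\eta)$. For $r\in\mR$ and $s<t$, define
$$
b_r:=|\eta_r|^\alpha+|\xi|^{\frac\alpha{1+\alpha}},\qquad
k(s,t):=b_s^N(t-s)^{N-1}\exp\Big(-\int_s^t\psi_\tau(\eta_\tau)\dif\tau\Big).
$$
The following lemma is the only place where non-degeneracy is used.

\begin{lemma}\label{Schur}
There is $C=C(N,\alpha,\kappa_0,\kappa_1)$, independent of $(\xi,\eta)$, such that
$$
\sup_s\int_s^\infty k(s,t)\dif t\le C,\qquad\sup_t\int_{-\infty}^tk(s,t)\dif s\le C .
$$
\end{lemma}

\begin{proof}
Let $s<t$ and $r\in\{s,t\}$, and put
$$
h:=t-s,\qquad\rho:=|\xi|^{\frac\alpha{1+\alpha}},\qquad M:=\max_{\tau\in[s,t]}|\eta_\tau| .
$$
By \eqref{H1},
$$
h|\xi|\le\kappa_0|\Pi_{s,t}^*\xi|=\kappa_0|\eta_s-\eta_t|\le2\kappa_0M .
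$$
So $\tau\mapsto\eta_\tau$ has Lipschitz constant at most $\kappa_0|\xi|\le2\kappa_0^2M/h$. Consequently $|\eta_\tau|\ge M/2$ on a subinterval of $[s,t]$ of length $h/(4\kappa_0^2)$, next to a point where the maximum is attained. On the other hand,
$$
h\rho\le1+(h\rho)^{1+\alpha}=1+h(h|\xi|)^\alpha\le1+(2\kappa_0)^\alpha hM^\alpha,
$$
whence $hb_r\le1+ChM^\alpha$. With \eqref{Low}, these two facts give
\begin{equation}\label{K1}
\int_s^t\psi_\tau(\eta_\tau)\dif\tau\ge\frac{\kappa_1}{2^{\alpha+2}\kappa_0^2}\,hM^\alpha\ge c\,(hb_r-1).
\end{equation}
Further, $|\eta_s|\le|\eta_r|+\kappa_0h|\xi|$ and $(h|\xi|)^\alpha=\rho(h\rho)^\alpha\le b_r(hb_r)^\alpha$, so that
\begin{equation}\label{K2}
b_s\le Cb_r(1+hb_r)^\alpha .
\end{equation}
From \eqref{K1} and \eqref{K2},
$$
k(s,t)\le Cb_r(hb_r)^{N-1}(1+hb_r)^{\alpha N}\e^{-chb_r}\le Cb_r\,\e^{-c(t-s)b_r/2}.
$$
Take $r=s$ to integrate in $t$, and $r=t$ to integrate in $s$.
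\end{proof}

\begin{lemma}\label{Right}
There is $C=C(N,\alpha,\kappa_0,\kappa_1)$ such that for all $\gamma\in\mR$ and $f\in L^2(\mR^{1+2d})$,
$$
\|\sP_{N+\ii\gamma}f\|_2\le C\e^{\pi|\gamma|/2}\|f\|_2 .
$$
\end{lemma}

\begin{proof}
Let $z=N+\ii\gamma$. Since $N$ is a positive integer,
$$
|\Gamma(z)|^2\ge|\Gamma(1+\ii\gamma)|^2=\frac{\pi\gamma}{\sinh(\pi\gamma)}\ge\e^{-\pi|\gamma|}.
$$
As $a(\xi,\eta_s)\le b_s$, formulas \eqref{Rz} and \eqref{Fou} yield, for almost every $(s,\xi,\eta)$,
$$
|\widehat{\sP_zf}(s,\xi,\eta_s)|\le\e^{\pi|\gamma|/2}\int_s^\infty k(s,t)\,|\hat f(t,\xi,\eta_t)|\dif t .
$$
By the Cauchy-Schwarz inequality and the two bounds of Lemma \ref{Schur},
\begin{align*}
\int_\mR|\widehat{\sP_zf}(s,\xi,\eta_s)|^2\dif s
&\le C\e^{\pi|\gamma|}\int_\mR\int_s^\infty k(s,t)\,|\hat f(t,\xi,\eta_t)|^2\dif t\dif s\\
&\le C^2\e^{\pi|\gamma|}\int_\mR|\hat f(t,\xi,\eta_t)|^2\dif t .
\end{align*}
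Integrate over $(\xi,\eta)$. For each fixed $t$ the map $(\xi,\eta)\mapsto(\xi,\eta_t)$ preserves Lebesgue measure, so Plancherel's identity finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Choose the least integer $N>\frac12\max\{p,p'\}$. Then $N\ge2$ and $\frac1{2N}<\frac1p<1-\frac1{2N}$, so \eqref{Exp} defines an exponent $q\in(1,\infty)$. Let $T_z:=\e^{z^2-1}\sP_z$, and note that $|\e^{z^2}|\le\e^{N^2-(\Im z)^2}$ on the strip. By \eqref{Adm} and Lemmas \ref{Left} and \ref{Right}, this family satisfies the hypotheses of Theorem \ref{Ste} with $A=A(d,p,\alpha,\kappa_0,\kappa_1)$. Hence, for simple $f$,
$$
\|\Lambda_{1,\eps}u^\lambda\|_p=\|T_1f\|_p\le A\|f\|_p .
$$
Let $\phi\in C_c^\infty(\mR^{1+2d})$. Since $u^\lambda\in L^2$ and $\Lambda_{1,\eps}\phi\to\Lambda\phi$ in $L^2$ as $\eps\to0$,
$$
|\la u^\lambda,\Lambda\phi\ra|=\lim_{\eps\to0}|\la\Lambda_{1,\eps}u^\lambda,\phi\ra|\le A\|f\|_p\|\phi\|_{p'} .
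$$
By \eqref{Triv} and the density of simple functions, the inequality between the outer terms holds for all $f\in L^p(\mR^{1+2d})$. Thus $\Lambda u^\lambda\in L^p$ and $\|\Lambda u^\lambda\|_p\le A\|f\|_p$. The two choices of $\Lambda$ give \eqref{Max}. \qed

\begin{remark}
The upper bound in \eqref{H2} served only to ensure that the process $L$ exists. This is why the constant in \eqref{Max} does not depend on $\nu_2^{(\alpha)}$.
\end{remark}

\begin{remark}
Suppose that $u\in L^p(\mR^{1+2d})$ is a weak solution of \eqref{Gen} with $\lambda=0$. Then $\|u(T_n)\|_p\to0$ along some $T_n\to\infty$, and for each $\lambda>0$ the function $u$ solves \eqref{Gen} with source $f+\lambda u$. Applying Proposition \ref{Uni} and Theorem \ref{Main} and letting $\lambda\to0$, we obtain \eqref{Est}. After reversing time, this covers \eqref{Kin} for $\alpha\in(0,2)$.
\end{remark}

\section{Appendix: proof of Proposition \ref{Uni}}

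We use the following product rule, which is a consequence of Fubini's theorem. Let $E$ be a separable Banach space. Suppose that $\phi_t=\phi_s+\int_s^t\phi_r'\dif r$ in $E$ and $\ell_t=\ell_s+\int_s^t\ell_r'\dif r$ weakly-$*$ in $E^*$, with $\|\phi_r'\|$ and $\|\ell_r'\|$ integrable on $[s,T]$. Then
\begin{equation}\label{Prod}
\ell_T(\phi_T)-\ell_s(\phi_s)=\int_s^T\big(\ell_t'(\phi_t)+\ell_t(\phi_t')\big)\dif t .
\end{equation}

\medskip\noindent
{\bf (i) Removing the transport term.} Put $\tilde u(t):=u(t)\circ S_t$, $\tilde f(t):=f(t)\circ S_t$ and
$$
\sA_t\phi(y):=\int_{\mR^d}\big[\phi(y+B_tw)+\phi(y-B_tw)-2\phi(y)\big]\nu_t(\mathrm dw).
$$
Then $\sA_t(\phi\circ S_t)=(\sL^{\nu_t}_{\sigma_t,v}\phi)\circ S_t$. By Taylor's formula and \eqref{H2}, both $\sA_t$ and $\sL^{\nu_t}_{\sigma_t,v}$ are bounded from $W^{2,p'}$ to $L^{p'}$, locally uniformly in $t$. Composition with $S_t^{\pm1}$ is a strongly continuous family of isometries of $L^p$, so $u\in C(\mR;L^p)$ if and only if $\tilde u\in C(\mR;L^p)$.

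We claim that $u$ is a weak solution if and only if, for all $s\le T$ and $\phi\in C_c^\infty(\mR^{2d})$,
\begin{equation}\label{Weak2}
\la\tilde u(s)-\tilde u(T),\phi\ra=\int_s^T\Big(\la\tilde u(t),(\sA_t-\lambda)\phi\ra+\la\tilde f(t),\phi\ra\Big)\dif t .
\end{equation}
Indeed, let $D$ be a ball containing the supports of $\phi\circ S_t^{\pm1}$ for all $t\in[s,T]$. Both \eqref{Weak} and \eqref{Weak2} extend by continuity to test functions in $E=W_0^{2,p'}(D)$. Applying \eqref{Prod} to $\ell_t=\la u(t),\cdot\ra$ and $\phi_t=\phi\circ S_t^{-1}$, for which $\phi_t'=-U_tv\cdot\nabla_x\phi_t$, turns \eqref{Weak} into \eqref{Weak2}. Applying it to $\ell_t=\la\tilde u(t),\cdot\ra$ and $\phi_t=\phi\circ S_t$ gives the converse.

\medskip\noindent
{\bf (ii) Existence.} Let $Q_{s,t}:=\e^{\lambda(s-t)}P_{s,t}$. The operators $\sA_t$ and $P_{s,t}$ have the even symbols $-\psi_t(\eta_t)$ and $\exp(-\int_s^t\psi_r(\eta_r)\dif r)$. They are therefore symmetric, they commute, and for $\phi\in C_c^\infty(\mR^{2d})$,
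\begin{equation}\label{Kol}
Q_{s,t}\phi-\phi=\int_s^t(\sA_r-\lambda)Q_{s,r}\phi\dif r=\int_s^tQ_{r,t}(\sA_r-\lambda)\phi\dif r .
\end{equation}
These identities hold in $W^{2,p'}$, because the operators commute with derivatives and $Q_{s,t}$ is a contraction on $L^{p'}$.

For $u=u^\lambda$, \eqref{Pst} gives
\begin{equation}\label{Duh}
\tilde u(s)=\int_s^\infty Q_{s,t}\tilde f(t)\dif t .
\end{equation}
Since $Z$ is continuous in probability, $Q_{s,t}$ is strongly continuous in $s$ on $L^p$. So $\tilde u\in C(\mR;L^p)$ by dominated convergence. H\"older's inequality gives $\|\tilde u(T)\|_p\le C_{\lambda,p}\|f1_{\{t\ge T\}}\|_p\to0$ as $T\to\infty$. Finally, by Fubini's theorem and the second form of \eqref{Kol},
\begin{align*}
\int_s^T\la\tilde u(r),(\sA_r-\lambda)\phi\ra\dif r
&=\int_s^\infty\la\tilde f(t),Q_{s,t}\phi-Q_{t\wedge T,t}\phi\ra\dif t\\
&=\la\tilde u(s)-\tilde u(T),\phi\ra-\int_s^T\la\tilde f(t),\phi\ra\dif t,
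\end{align*}
which is \eqref{Weak2}.

\medskip\noindent
{\bf (iii) Uniqueness.} Let $u$ be a weak solution with $u(T_n)\to0$ weakly in $L^p$. Identity \eqref{Weak2} extends to $E=W^{2,p'}(\mR^{2d})$. By \eqref{Prod} with $\phi_t=Q_{s,t}\phi$ and the first form of \eqref{Kol},
$$
\la\tilde u(s),\phi\ra=\la\tilde u(T_n),Q_{s,T_n}\phi\ra+\int_s^{T_n}\la Q_{s,t}\tilde f(t),\phi\ra\dif t .
$$
The first term on the right has modulus at most $\e^{\lambda(s-T_n)}\|u(T_n)\|_p\|\phi\|_{p'}$. This tends to zero, since a weakly convergent sequence is bounded. Hence $\tilde u$ is given by \eqref{Duh}, that is, $u=u^\lambda$. \qed

\end{document}
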